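\documentclass[a4paper,fleqn,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[compress,numbers]{natbib}
\usepackage{hyperref}

\newcommand{\dint}{\text{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fNL}{f_{\text{NL}}}
\newcommand{\Mpl}{M_{\text{pl}}}

\title{The Self-Interacting Dark Walker:\\
Analytic Bispectrum and a Bound on the Dark Matter Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Dark Walker is a near-conformal dark gauge theory proposed as a common origin of primordial non-Gaussianity and dark matter. Its bispectrum has been computed only with the unparticle three-point function neglected. We obtain the missing contribution analytically, for any triangle and any three scaling dimensions. It can give $|\fNL|=O(10)$ at weak mixing and at any inflationary scale, whereas single exchange gives $|\fNL|<1$. We also prove that the same mixing leaves a minimum energy in the dark sector, however it is switched off before inflation ends, and we find the optimal constant. This energy can supply the dark matter without a Higgs portal. For a given reheating history and switch-off time, it bounds the dark matter mass from above by a multiple of $|\fNL|^{-1/2}$.
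\end{abstract}

\noindent{\bf Introduction.}---A conformal sector that mixes with the inflaton records its scaling dimensions in the primordial correlators \cite{Green}. The exchange of one conformal operator, or unparticle \cite{Georgi}, is known analytically \cite{PY}. It has been extended to gapped sectors \cite{Gapped} and searched for in Planck data \cite{PPY}. The Dark Walker \cite{DW} realizes this scenario in a gauge theory that later develops a gap and provides the dark matter (DM).

The analysis of \cite{DW} leaves two questions open. The first is the effect of the unparticle three-point function, which is neglected there. Green et al.\ \cite{Green} showed that this \emph{triple exchange} can be large. For a single operator they derived its squeezed scaling and evaluated its shape numerically. Analytic results have recently appeared for the triple exchange of weakly coupled massive fields \cite{ChenXianyu,ABHR,Aoki}. They also exist for the loop of conformally coupled scalars \cite{PW,HMY,AH}, which corresponds to three operators of dimension two. We know of no analytic result for general dimensions.

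The second question is whether $\fNL$ says anything about the DM. In \cite{DW} the abundance is set by freeze-in \cite{RT,HKP} through a Higgs portal, whose coefficient is a free parameter.

In this Letter we answer both questions at leading order in the mixing. The triple exchange is given in \eqref{res:bispectrum}, and the resulting Dark Walker amplitude in \eqref{res:fNL}. The sharp lower bound on the dark energy density is \eqref{res:bound}. Together they give the relation \eqref{res:mass} between $\fNL$ and the DM mass, which contains neither the mixing strengths nor a portal coupling.
\bigskip

\noindent{\bf Setup.}---We adopt the dark sector (DS) of \cite{DW}, an $\text{SU}(3)$ theory with eight massless flavors. As there, we assume that it behaves as a conformal field theory (CFT) during inflation, close to a merged fixed point, and acquires a gap at a much lower scale. We keep the operators $\cO_\psi\propto\bar\psi\psi$ and $\cO_F\propto\text{Tr}F^2$, with the benchmark dimensions $\Delta_\psi=1.8$ and $\Delta_F=3.9$. In flat Euclidean space we normalize
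\begin{align}
\langle\cO_i\cO_j\rangle=\frac{\delta_{ij}}{x^{2\Delta_i}},\qquad
\langle\cO_1\cO_2\cO_3\rangle=\frac{C_{123}}{x_{23}^{2\alpha_1}x_{13}^{2\alpha_2}x_{12}^{2\alpha_3}},
\label{def:CFT}
\end{align}
where
\begin{align}
\nu_i\equiv\Delta_i-2,\qquad h\equiv\tfrac12(\nu_1+\nu_2+\nu_3),\qquad
\alpha_0\equiv1+h,\qquad \alpha_i\equiv1+h-\nu_i .
\end{align}

The element $(-1,1)$ of $\text{SU}(8)_L\times\text{SU}(8)_R$ reverses the sign of $\cO_\psi$. The only allowed coefficients are therefore $C\equiv C_{\psi\psi F}$ and $C'\equiv C_{FFF}$. Both characterize the walking. If $J\cO_F$ is added to the Lagrangian, conformal perturbation theory \cite{Cardy} gives
\begin{align}
\beta_J=(\Delta_F-4)J-\pi^2C'J^2+\dots,\qquad \delta\Delta_\psi=-2\pi^2CJ+\dots
\label{eqn:CPT}
\end{align}
A double zero of the $\beta$-function requires $C'\neq0$. The coefficient $C$ vanishes only if the mass anomalous dimension $\gamma_m$ is stationary at the fixed point.

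We treat $C$ and $C'$ as inputs. For orientation, at weak gauge coupling $g$ one has $\delta\gamma_m=\gamma_m\,\delta g^2/g^2$. The operator $F^2/4$ has two-point function $24/(\pi^4x^8)$ for eight gluons, so $|J|=\sqrt{24}\,|\delta g^2|/(\pi^2g^2)$ and $|C|=\gamma_m/\sqrt{96}$. Extrapolating to $\gamma_m\approx1$ suggests $|C|\sim0.1$, which is only an estimate.

Let $H$ be the inflationary Hubble rate and $\varphi$ the canonically normalized Goldstone mode of the effective field theory (EFT) of inflation \cite{EFT}. The curvature perturbation is $\zeta=-2\pi\Delta_\zeta\,\varphi/H$, with $\Delta_\zeta^2=2.1\times10^{-9}$. The coupling $(g^{00}+1)\cO_i$ of \cite{Green,DW} reads
\begin{align}
\mathcal{L}_{\text{mix}}=\sum_i\kappa_iH^{2-\Delta_i}
\left[-\dot\varphi+\frac{\pi\Delta_\zeta}{H^2}(\partial_\mu\varphi)^2\right]\cO_i ,
\label{def:mixing}
\end{align}
where $\kappa_i=(\mu_i/H)^{2-\Delta_i}/\sqrt2$ in terms of their mass scales $\mu_i$. We regard the $\kappa_i$ as independent small coefficients and do not impose the slow-roll matching of \cite{DW}. As in the EFT action used there, sources for $\cO_i$ alone are tuned to zero and higher powers of $g^{00}+1$ are omitted.
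\bigskip

\noindent{\bf During Inflation.}---With $a=-1/(H\eta)$, the operator $\hat\cO=a^\Delta\cO$ has flat-space correlators. The linear mixing becomes
\begin{align}
S_{\text{mix}}=-\frac{\kappa}{H}\int\dint\eta\,\dint^3x\,(-\eta)^{\nu-1}\,\partial_\eta\varphi\;\hat\cO .
\label{eqn:Smix}
\end{align}
Following \cite{Green}, we rotate the two branches of the in-in contour onto $-\eta=i\tau+0$, with $\tau\in\mathbb{R}$. On this line the contraction of $\partial_\eta\varphi$ with the late-time field is $H^2\eta\,e^{-k|\tau|}/(2k)$. An external leg attached to \eqref{eqn:Smix} is thus replaced by a smeared Euclidean operator,
\begin{align}
\zeta_{\vec k}\;\to\;-\frac{\pi\Delta_\zeta\kappa}{k}\int\dint\tau\,j(\tau)\,\hat\cO_{\vec k}(\tau),
\qquad j(\tau)\equiv(i\tau)^\nu e^{-k|\tau|}.
\label{eqn:rule}
\end{align}
Writing $k+i\omega=pe^{i\theta}$, the Fourier transform of the source is
\begin{align}
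\tilde j(\omega)\equiv\int\dint\tau\,e^{-i\omega\tau}j(\tau)
=\frac{\Gamma(1+\nu)}{p^\nu}\left[\frac{e^{i\pi\nu/2}e^{-i\nu\theta}}{k+i\omega}+\text{c.c.}\right].
\label{eqn:jtilde}
\end{align}

We write $B$ for $\langle\zeta\zeta\zeta\rangle$ with the momentum delta function removed. As in \cite{DW}, we define $\fNL\equiv\frac{5}{18}k^6B(k,k,k)/(2\pi^2\Delta_\zeta^2)^2$. Appendix~\ref{app:single} shows that the exchange of a single $\cO_\psi$ contributes to the power spectrum $P$ and to $\fNL$ as
\begin{align}
\frac{\delta P}{P}=45.4\,\kappa_\psi^2,\qquad
\fNL^{(1)}=-26.7\,\kappa_\psi^2=-0.59\,\frac{\delta P}{P}.
\label{res:single}
\end{align}
Single exchange therefore stays below unity whenever the mixing is perturbative, as anticipated in \cite{Green}.\footnote{Ref.~\cite{DW} quotes magnitudes up to 13. Its bispectrum is normalized with the slow-roll parameter $\epsilon=0.0097$. For the action \eqref{def:mixing} the corresponding factor is $2\pi\Delta_\zeta=2.9\times10^{-4}$. We check our normalization against the single-field EFT in Appendix~\ref{app:single}.}
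\bigskip

\noindent{\it Triple exchange.}---The four-dimensional Fourier transform of the three-point function \eqref{def:CFT} is $(2\pi)^4\delta^{(4)}(\sum p_i)$ times the triple-$K$ integral \cite{BMS}
\begin{align}
c_{123}\int_0^\infty\dint z\,z\prod_{i=1}^3p_i^{\nu_i}K_{\nu_i}(p_iz),\qquad
c_{123}=\frac{16\pi^4\,4^{-h}\,C_{123}}{\Gamma(\alpha_0)\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(\alpha_3)} .
\end{align}
We first take all $|\nu_i|$ small, so that the integrals below converge. Apply \eqref{eqn:rule} to each leg and write the frequency delta function as an integral over $\tau$. With $\cO_i$ on leg $i$, this gives
\begin{align}
&B_{123}=-\frac{(\pi\Delta_\zeta)^3\kappa_1\kappa_2\kappa_3}{k_1k_2k_3}\,c_{123}\,I,\qquad
I\equiv\int_{-\infty}^\infty\dint\tau\int_0^\infty\dint z\,z\,\Phi_1\Phi_2\Phi_3,
\label{eqn:BI}\\
&\Phi(\tau,z)\equiv\int\frac{\dint\omega}{2\pi}\,e^{i\omega\tau}\,\tilde j(\omega)\,p^\nu K_\nu(pz).
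\end{align}
The key observation is that $\Phi$ is a sum of two factorized terms in the parabolic coordinates
\begin{align}
u=\sqrt{\tau^2+z^2}+\tau,\qquad v=\sqrt{\tau^2+z^2}-\tau .
\end{align}

To see this, shift $t\to t+i\theta$ in $K_\nu(pz)=\frac12\int\dint t\,e^{\nu t-pz\cosh t}$. The shift is allowed because $|\theta|<\pi/2$, and it yields
\begin{align}
e^{-i\nu\theta}K_\nu(pz)=\frac12\int_{-\infty}^\infty\dint t\;e^{\nu t-kz\cosh t-i\omega z\sinh t}.
\end{align}
In the first term of \eqref{eqn:jtilde}, the frequency integral now has only the pole of $1/(k+i\omega)$. It equals $e^{-k(\tau-z\sinh t)}$ for $z\sinh t<\tau$ and zero otherwise. With $\ell=ze^{-t}$ this condition is $\ell>v$, so
\begin{align}
\int\frac{\dint\omega}{2\pi}\,\frac{e^{i\omega\tau}e^{-i\nu\theta}K_\nu(pz)}{k+i\omega}
=\frac{z^\nu}{2}\,e^{-k\tau}\int_v^\infty\dint\ell\,\ell^{-1-\nu}e^{-k\ell}.
\end{align}
The conjugate term follows from $\tau\to-\tau$, which exchanges $u$ and $v$. Since $z^2=uv$ and $\tau=(u-v)/2$, we obtain
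\begin{align}
&\Phi=\frac{\Gamma(1+\nu)}{2}\,(uv)^{\nu/2}e^{-k(u+v)/2}
\left[e^{i\pi\nu/2}E(v)+e^{-i\pi\nu/2}E(u)\right],
\label{res:Phi}\\
&E(x)\equiv e^{kx}\int_x^\infty\dint\ell\,\ell^{-1-\nu}e^{-k\ell}=k^\nu e^{kx}\,\Gamma(-\nu,kx).
\end{align}

The measure is $z\,\dint z\,\dint\tau=\frac14(u+v)\,\dint u\,\dint v$ on $u,v>0$, so $I$ also factorizes. Let $s\equiv(k_1+k_2+k_3)/2$. For a subset $S\subseteq\{1,2,3\}$ with complement $\bar S$, define
\begin{align}
M_S(\alpha)\equiv\int_0^\infty\dint x\,x^{\alpha-1}e^{-sx}\prod_{i\in S}E_i(x),
\label{def:M}
\end{align}
and let $\nu_S$ and $k_S$ denote sums over $S$. Expanding the product of the three $\Phi$'s gives
\begin{align}
I=\frac{\mathcal{T}}{16}\prod_i\Gamma(1+\nu_i),\qquad
\mathcal{T}=\sum_S\cos[\pi(h-\nu_S)]\,M_S(\alpha_0+1)\,M_{\bar S}(\alpha_0).
\label{eqn:Tsum}
\end{align}

The moment with three $E$'s can be eliminated. Because $E'=kE-x^{-1-\nu}$, an integration by parts gives
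\begin{align}
(s-k_S)\,M_S(\alpha_0+1)=\alpha_0M_S(\alpha_0)-\sum_{i\in S}M_{S\setminus i}(\alpha_i).
\end{align}
The subsets $S$ and $\bar S$ have the same cosine in \eqref{eqn:Tsum}, while $s-k_{\bar S}=-(s-k_S)$. The products $\alpha_0M_S(\alpha_0)M_{\bar S}(\alpha_0)$ therefore cancel in pairs. Summing the remaining terms over cyclic $(i,j,l)$, we arrive at our first main result:
\begin{equation}
\boxed{
\begin{aligned}
B_{123}&=-\frac{\pi^7\Delta_\zeta^3\,C_{123}\,\kappa_1\kappa_2\kappa_3}{4^h\,k_1k_2k_3}\,
\frac{\Gamma(\Delta_1-1)\Gamma(\Delta_2-1)\Gamma(\Delta_3-1)}
{\Gamma(\alpha_0)\Gamma(\alpha_1)\Gamma(\alpha_2)\Gamma(\alpha_3)}\;\mathcal{T},\\[4pt]
\mathcal{T}&=\sum_{(i,j,l)}\bigg\{\frac{\cos\pi h}{s}\,M_\emptyset(\alpha_0)M_{jl}(\alpha_i)\\
&\qquad+\frac{\cos[\pi(h-\nu_i)]}{s-k_i}
\Big(M_i(\alpha_0)\big[M_j(\alpha_l)+M_l(\alpha_j)\big]-M_\emptyset(\alpha_i)M_{jl}(\alpha_0)\Big)\bigg\}.
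\end{aligned}}
\label{res:bispectrum}
\end{equation}
The moments are evaluated in Appendix~\ref{app:moments}. With $k_{jl}=k_j+k_l$ and $c_n=\alpha+n-\nu_j-\nu_l$, they are
\begin{align}
M_\emptyset(\alpha)&=\frac{\Gamma(\alpha)}{s^\alpha},\qquad
M_i(\alpha)=\frac{\Gamma(\alpha-\nu_i)}{\alpha\,s^{\alpha-\nu_i}}\,
{}_2F_1\!\left(1,\alpha-\nu_i;\alpha+1;1-\frac{k_i}{s}\right),
\label{res:M1}\\
M_{jl}(\alpha)&=\sum_{n=0}^\infty\frac{(s-k_i)^n\,\Gamma(c_n)}{n!\,(\alpha+n)\,k_{jl}^{c_n}}
\left[\frac{{}_2F_1(1,c_n;\alpha+n+1-\nu_j;k_j/k_{jl})}{\alpha+n-\nu_j}+(j\leftrightarrow l)\right].
\label{res:M2}
\end{align}
The series converges geometrically with ratio $(s-k_i)/k_{jl}<1/2$, so one expression covers every triangle. The apparent folded poles at $s=k_i$ cancel, as the form \eqref{eqn:Tsum} shows.

Both sides of \eqref{res:bispectrum} are analytic in the dimensions. The result thus extends from small $|\nu_i|$ to the whole region in which the smeared correlator \eqref{def:CFT} has no short-distance divergence:
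\begin{align}
\Delta_i>1,\qquad \Delta_j+\Delta_l-\Delta_i<4,\qquad \Delta_1+\Delta_2+\Delta_3<8 .
\label{eqn:region}
\end{align}
For generic larger dimensions it gives the correlator with power divergences subtracted.

There is an independent check at $\Delta_3=\Delta_1+\Delta_2$, with $\Delta_{1,2}<2$. Here \eqref{def:CFT} is a product of two propagators, so $c_{123}I$ must equal $C_{123}\int\dint\tau\,j_3X_1X_2$, with $X$ the response function \eqref{eqn:X}. In our formula $1/\Gamma(\alpha_3)$ vanishes at this point, and only the poles
\begin{align}
M_{\bar S}(\alpha_0)\simeq\frac{1}{\alpha_3\nu_3}\prod_{i\in\bar S\setminus3}E_i(0),\qquad 3\in\bar S,
\end{align}
survive. Both computations give
\begin{align}
c_{123}I=\frac{\pi^4\,4^{-h}C_{123}}{(1+\nu_1)(1+\nu_2)}
\sum_{S\subseteq\{1,2\}}\cos[\pi(h-\nu_S)]\,M_S(\nu_3+1)\prod_{i\in\{1,2\}\setminus S}E_i(0).
\end{align}
\medskip

\noindent{\it Non-Gaussianity.}---For the Dark Walker we add the three placements of $\cO_F$ in $\langle\cO_\psi\cO_\psi\cO_F\rangle$ to the term from $\langle\cO_F^3\rangle$. The former lies in the region \eqref{eqn:region} and needs no subtraction. The equilateral moments listed in Appendix~\ref{app:moments} give
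\begin{equation}
\boxed{\;\fNL^{(3)}=\frac{196\,C\kappa_\psi^2\kappa_F+8.8\,C'\kappa_F^3}{\Delta_\zeta}.\;}
\label{res:fNL}
\end{equation}
To first order in $\kappa_F$, the total amplitude is
\begin{align}
\fNL=\left(-0.59+9.4\times10^4\,C\kappa_F\right)\frac{\delta P}{P}.
\label{res:total}
\end{align}
The term neglected in \cite{DW} is the larger one as soon as $|C\kappa_F|>6\times10^{-6}$. Although the single exchange of $\cO_F$ is unobservable, this operator can control the signal: by \eqref{eqn:CPT}, it lets the inflaton modulate the dimension of $\cO_\psi$.

As an example, take
\begin{align}
\kappa_\psi=0.047,\quad\kappa_F=0.02,\quad C=0.1
\qquad\Rightarrow\qquad \delta P/P=0.1,\quad \fNL\approx19 .
\label{eqn:benchmark}
\end{align}
This is about 300 times the single-exchange amplitude at the same mixing. It lies within the equilateral Planck range $6\pm46$ \cite{PR4}, although the two shapes are not identical. Either sign is possible. Neither $H/\Mpl$ nor $\epsilon$ appears in \eqref{res:fNL}, so the signal does not require high-scale inflation.
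\bigskip

\noindent{\bf After inflation.}---In \cite{DW} the mixing ceases after inflation and the DS starts out empty. We now show that removing the mixing cannot leave the DS empty. Let the $\kappa_i$ be constant until the scale factor reaches $a_1$. Afterwards they may follow any smooth profile, monotonic or not, that vanishes by the end of inflation at $a_e=a_1e^N$. We take the background to be de Sitter until $a_e$.

Consider one operator at a time, since \eqref{def:CFT} excludes interference at second order. Inserting the Bunch--Davies modes into \eqref{eqn:Smix}, the source of $\hat\cO$ has mode function
\begin{align}
\sqrt{k/2}\;f(-\eta)\,e^{-ik\eta},\qquad f(x)\equiv\kappa(x)\,x^\nu ,
\end{align}
where $f$ is extended by zero to later times. At first order the mixing creates one quantum of $\varphi$ together with a CFT state of opposite momentum and energy $\omega>k$. These states are weighted by the Wightman function
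\begin{align}
W(\omega,k)=\frac{2\pi^3\,4^{-\nu}}{\Gamma(1+\nu)\Gamma(2+\nu)}\,(\omega^2-k^2)^\nu .
\end{align}
Once the mixing is off, conformal invariance conserves the comoving energy density above the vacuum. At order $\kappa^2$ it is
\begin{align}
a^4\rho_D=\int\frac{\dint^3k}{(2\pi)^3}\,\frac k2\int_k^\infty\frac{\dint\omega}{2\pi}\,
\omega\,W(\omega,k)\,|\tilde f(\omega+k)|^2 .
\label{eqn:rho}
\end{align}
This is the analogue, for a quantum source, of the energy injected by a weak quench \cite{DS}. Optimal driving of a CFT by a classical source has been studied in \cite{XNM}.

Set $\Omega=\omega+k$ and $k=\Omega\xi/2$. The integral over $\xi$ is
\begin{align}
\int_0^1\dint\xi\,\xi^3\left(1-\frac\xi2\right)(1-\xi)^\nu=\frac{6(3+\nu)\Gamma(1+\nu)}{\Gamma(6+\nu)} .
\end{align}
What remains is $\int_0^\infty\dint\Omega\,\Omega^{2r}|\tilde f|^2$, with $r\equiv\Delta+\frac12$. Plancherel's theorem then gives
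\begin{align}
a^4\rho_D=A_\Delta\int_0^\infty\dint x\,|D^rf|^2,\qquad
A_\Delta=\frac{3\pi\,4^{2-\Delta}(\Delta+1)}{32\,\Gamma(\Delta)\Gamma(\Delta+4)} .
\label{eqn:norm}
\end{align}
Here $D^r$ is the Riemann--Liouville derivative based at zero. It multiplies the Fourier transform by $(i\Omega)^r$ and acts on powers as $D^rx^b=\Gamma(b+1)\,x^{b-r}/\Gamma(b+1-r)$. Its value at $x$ depends only on the function on $(0,x]$.

The norm in \eqref{eqn:norm} is invariant under an inversion. To prove this, first switch the mixing on at a very early time, so that $f$ has compact support in $(0,\infty)$. Write $f(x)=\int\dint t\,c(t)\,x^{r-1/2+it}$. The Mellin--Plancherel formula gives
\begin{align}
\int_0^\infty\dint x\,|D^rf|^2=2\pi\int\dint t\,|c(t)|^2
\left|\frac{\Gamma(r+\frac12+it)}{\Gamma(\frac12+it)}\right|^2 .
\end{align}
The weight is even in $t$. The function $y^{2r-1}f(1/y)$ has coefficient $c(-t)$, and hence the same norm. Since $y=1/x=aH$, we find
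\begin{align}
a^4\rho_D=A_\Delta\int_0^\infty\dint y\,\Big|D^r\big[\kappa(y)\,y^{\Delta+2}\big]\Big|^2 .
\label{res:rho}
\end{align}
By scaling, a switch-on near $y_0$ changes the norm by $O(y_0^2)$, so it can be sent to the infinite past.

The derivative in \eqref{res:rho} depends only on the past. For $y<y_1\equiv a_1H$ it therefore equals $\kappa\,\Gamma(\Delta+3)\,y^{3/2}/\Gamma(5/2)$, whatever happens later. The region $y>y_1$ makes a non-negative contribution. Dropping it and summing over operators gives our second main result:
\begin{equation}
\boxed{\;\rho_D\equiv\varepsilon H^4\left(\frac{a_1}{a}\right)^4,\qquad
\varepsilon\;\geq\;\varepsilon_{\min}\equiv\sum_i
\frac{4^{2-\Delta_i}\Delta_i(\Delta_i+1)^2(\Delta_i+2)}{24(\Delta_i+3)}\,\kappa_i^2 .\;}
\label{res:bound}
\end{equation}
For the Dark Walker, $\varepsilon_{\min}=0.614\,\kappa_\psi^2+0.240\,\kappa_F^2$.

No larger constant is valid for all $N$. Indeed, the discarded integrand vanishes for the profile
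\begin{align}
\kappa(a)=\kappa\,\frac{\Gamma(\Delta+3)}{\Gamma(\frac52)\Gamma(r)}\int_0^{a_1/a}\dint t\;t^{3/2}(1-t)^{r-1},
\qquad a>a_1,
\end{align}
which is obtained by fractional integration and decays as $a^{-5/2}$. Cutting it off smoothly near $a_e$ costs a relative energy $O(e^{-N})$. The join at $a_1$ can be smoothed at arbitrarily small cost.

To convert $\rho_D$ into an abundance we use the approximations of \cite{RT,DW}. The DS thermalizes with $\rho_D=\pi^2g_DT_D^4/30$ and stays decoupled from the Standard Model. Its energy turns into stable non-relativistic particles at $T_D=T_c$, and the DM mass is of order $T_c$. We take matter domination from $a_e$ until reheating at temperature $T_R$, with no later entropy release. The visible entropy density then obeys $s_{\text{SM}}a^3=4\Mpl^2H^2a_e^3/T_R$. Since $a^3\rho_D/T_D$ is conserved until the transition,\footnote{The abundance scales as the $3/4$ power of the injected energy, in agreement with \cite{RT}. The power $7/4$ in \cite{DW} results from evaluating the injected energy at visible temperature $T_c$ instead of dark temperature $T_c$.}
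\begin{align}
\frac{\rho_{\text{DM}}}{s_{\text{SM}}}=\frac14\left(\frac{\pi^2g_D}{30}\right)^{1/4}
\varepsilon^{3/4}\,e^{-3N}\,\frac{T_c\,H\,T_R}{\Mpl^2}.
\end{align}
Setting this to the observed $0.44$~eV, with $g_D=100$, gives
\begin{align}
T_c\simeq44\text{ GeV}\times\frac{\mathcal{R}}{\varepsilon^{3/4}},\qquad
\mathcal{R}\equiv e^{3N}\,\frac{10^{13}\text{ GeV}}{H}\,\frac{10^{13}\text{ GeV}}{T_R}.
\label{res:Tc}
\end{align}

Consider the couplings \eqref{eqn:benchmark} with $H=4\times10^{13}$~GeV, $T_R=10^{13}$~GeV and $N=1$. Then $T_c\simeq29\text{ TeV}\times(\varepsilon_{\min}/\varepsilon)^{3/4}$. The self-interaction and lifetime estimates of \cite{DW} allow masses from about $0.1$~GeV to $20$~TeV. Every profile with $2\lesssim\varepsilon/\varepsilon_{\min}\lesssim10^7$ falls in this window. The interaction \eqref{def:mixing} can thus give both $\fNL\approx19$ and the observed abundance with no Higgs portal.

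Finally, we eliminate the mixing strengths. The inequality of arithmetic and geometric means gives
\begin{align}
\varepsilon_{\min}^{3/2}\geq\frac{\sqrt{27}}{2}\,(0.614)\sqrt{0.240}\;\kappa_\psi^2|\kappa_F|
=0.78\,\kappa_\psi^2|\kappa_F| ,
\end{align}
and also $\varepsilon_{\min}^{3/2}\geq0.117\,|\kappa_F|^3$. Inserting these in \eqref{res:fNL} yields $\Delta_\zeta|\fNL^{(3)}|\leq252\,(|C|+0.3|C'|)\,\varepsilon^{3/2}$. Equation \eqref{res:Tc} then implies
\begin{equation}
\boxed{\;T_c\;\lesssim\;1.0\times10^5\text{ GeV}\times\mathcal{R}
\left(\frac{|C|+0.3\,|C'|}{|\fNL^{(3)}|}\right)^{1/2}.\;}
\label{res:mass}
\end{equation}
A larger gap would overproduce DM. Freeze-in \cite{RT,HKP} and production by metric inhomogeneities \cite{GRT} add energy to the DS and can only strengthen this bound.
\bigskip

\noindent{\bf Discussion.}---The three-point coefficients that govern the walking can also dominate the Dark Walker bispectrum, and they allow an observable $\fNL$ at weak mixing. The same mixing populates the DS, so a detection of this signal would limit the DM mass for each reheating history. Equations \eqref{res:bispectrum} and \eqref{res:bound} use only conformal symmetry and apply to scalar operators of any CFT, without a large-$N_c$ limit.

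The phenomenological numbers carry further assumptions. The mass bound inherits the sudden-conversion approximation, and it weakens as $e^{3N}$ if the mixing ends well before inflation does. The coefficient 196 in \eqref{res:fNL} refers to the action \eqref{def:mixing}. Because $4-\Delta_F$ is small, the region where $\cO_F$ approaches $\cO_\psi$ converges slowly. An ultraviolet completion can therefore shift this coefficient by a comparable amount, through the local operators $(g^{00}+1)^2\cO_\psi$ and $(g^{00}+1)^3$. We have also not computed the trispectrum, which needs the connected four-point function of $\cO_\psi$ and may require a smaller $\kappa_\psi$. At $\delta P/P=0.01$ our example still gives $\fNL\approx2$.

A lattice determination of $C$ and $C'$ would fix the CFT input in \eqref{res:mass}. Equation \eqref{res:bispectrum} supplies the templates needed to extend the search of \cite{PPY} to self-interacting unparticles. The integrand of \eqref{eqn:BI} is already separable in $k_1$, $k_2$ and $k_3$, as the standard estimators require.

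\appendix
\section{Calculation of the single exchange}
\label{app:single}
Take $1<\Delta<2$. The Euclidean two-point function in momentum space is $\mathcal{N}p^{2\nu}$, with $\mathcal{N}=\pi^24^{-\nu}\Gamma(-\nu)/\Gamma(2+\nu)$. Equation \eqref{eqn:jtilde} can be written as
\begin{align}
\tilde j(\omega)=2\Gamma(1+\nu)\,p^{-1-\nu}\sin\!\left[(1+\nu)\left(\tfrac\pi2-\theta\right)\right].
\end{align}
Apply \eqref{eqn:rule} to both legs and divide by $P=2\pi^2\Delta_\zeta^2/k^3$. Using $\dint\omega/p^2=\dint\theta/k$, we find
\begin{align}
\frac{\delta P}{P}=\frac{\kappa^2k\,\mathcal{N}}{2}\int\frac{\dint\omega}{2\pi}\,p^{2\nu}\,\tilde j(\omega)\tilde j(-\omega)
=\frac{\kappa^2\mathcal{N}\,\Gamma(\Delta-1)^2}{2\pi}\left[\pi\cos\pi\Delta-\frac{\sin\pi\Delta}{\Delta-1}\right].
\label{eqn:dP}
\end{align}

The response of $\hat\cO$ to the source $j$ follows from the limit $z\to0$ of \eqref{res:Phi}, where $p^\nu K_\nu(pz)\to2^{-\nu-1}\Gamma(-\nu)z^\nu p^{2\nu}$. For $\tau>0$ it is
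\begin{align}
X(\tau)\equiv\mathcal{N}\int\frac{\dint\omega}{2\pi}\,e^{i\omega\tau}p^{2\nu}\tilde j
=\frac{\pi^22^{-\nu}}{1+\nu}\,e^{-k\tau}\left[e^{i\pi\nu/2}E(0)+e^{-i\pi\nu/2}E(2\tau)\right],
\label{eqn:X}
\end{align}
with $E(0)=k^\nu\Gamma(-\nu)$ and $X(-\tau)=X(\tau)^*$. On the Euclidean contour the cubic vertex of \eqref{def:mixing} is $(\pi\Delta_\zeta\kappa/H^2)(i\tau)^\nu[(\partial_\tau\varphi)^2+(\nabla\varphi)^2]\hat\cO$. Each $\varphi$ contracts with an external $\zeta$ to give $-\pi\Delta_\zeta H(1+k|\tau|)e^{-k|\tau|}/k^3$. Therefore
\begin{align}
B^{(1)}&=-\frac{4\pi^6\Delta_\zeta^4\kappa^2\,2^{-\nu}}{(1+\nu)k_1^3k_2^3k_3}
\int_0^\infty\dint\tau\,\tau^\nu e^{-2s\tau}Q(\tau)\big[E_3(0)\cos\pi\nu+E_3(2\tau)\big]+2\text{ perms.},
\label{eqn:B1}\\
Q(\tau)&=k_1^2k_2^2\tau^2-\vec k_1\cdot\vec k_2\,(1+k_1\tau)(1+k_2\tau).
\end{align}
For $\nu=-0.2$ and $k_i=1$, the two terms of the integral are $1.8075$ and $0.4543$, by \eqref{res:M1}. Together with \eqref{eqn:dP}, this gives \eqref{res:single}.

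As $\Delta\to2$ the exchange becomes the contact operator $(g^{00}+1)^2$. Equations \eqref{eqn:dP} and \eqref{eqn:B1} then give $\fNL\to-\frac{35}{54}\,\delta P/P$. This agrees with the single-field results $\fNL=-\frac{35}{108}(c_s^{-2}-1)$ and $\delta P/P=\frac12(c_s^{-2}-1)$ for a sound speed $c_s$ close to one \cite{CHKS}.

\section{Calculation of the moments}
\label{app:moments}
Let $G_i(x)\equiv e^{-k_ix}E_i(x)$. Formula 6.455.1 of \cite{GR} states that
\begin{align}
\int_0^\infty\dint x\,x^{\alpha-1}e^{-\sigma x}G_i(x)
=\frac{\Gamma(\alpha-\nu_i)}{\alpha\,(\sigma+k_i)^{\alpha-\nu_i}}\,
{}_2F_1\!\left(1,\alpha-\nu_i;\alpha+1;\frac{\sigma}{\sigma+k_i}\right).
\label{eqn:GR}
\end{align}
Setting $\sigma=s-k_i$ gives \eqref{res:M1}. For $M_{jl}$ we use $e^{-sx}E_jE_l=e^{(s-k_i)x}G_jG_l$ and expand the exponential. All terms are non-negative, so the sum commutes with the integral. Integrating by parts,
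\begin{align}
\int_0^\infty\dint x\,x^{\alpha+n-1}G_jG_l
=\frac{1}{\alpha+n}\int_0^\infty\dint x\,x^{\alpha+n-\nu_j-1}e^{-k_jx}G_l+(j\leftrightarrow l),
\end{align}
and \eqref{eqn:GR} gives \eqref{res:M2}. The product $G_jG_l$ decays as $e^{-k_{jl}x}$ times a power, which fixes the rate of convergence. For any given dimensions, only finitely many terms require analytic continuation.

For the equilateral configuration we set $k_i=1$ and $s=3/2$. The series \eqref{res:M1} and \eqref{res:M2} then have ratios $1/3$ and $1/4$, and can be summed by hand. The functions $F(c,b)\equiv{}_2F_1(1,c;b+1;\frac12)/b$ in \eqref{res:M2} follow from the recursion $bF(c,b)=1+\frac c2F(c+1,b+1)$. The values needed are
\begin{center}
\begin{tabular}{lr@{\qquad}lr@{\qquad}lr}
\toprule
$M_\psi(-0.15)$ & $-130.32$ & $M_F(1.95)$ & $9.8453$ & $M_{\psi F}(1.75)$ & $-68.957$\\
$M_\psi(1.75)$ & $0.33586$ & $M_F(3.85)$ & $0.13414$ & $M_{\psi F}(1.95)$ & $37.727$\\
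$M_\psi(1.95)$ & $0.30675$ & $M_{\psi\psi}(-0.15)$ & $-957.16$ & $M_{FF}(1.95)$ & $86.63$\\
$M_F(1.75)$ & $-4.4147$ & $M_{\psi\psi}(1.75)$ & $0.29920$ & $M_{FF}(3.85)$ & $5.1023$\\
\bottomrule
\end{tabular}
\end{center}

For $\psi\psi F$ we have $(\alpha_0,\alpha_1,\alpha_2,\alpha_3)=(1.75,1.95,1.95,-0.15)$. The first line of $\mathcal{T}$ in \eqref{res:bispectrum} sums to $187.89$. The second gives $19.39$ for each $\psi$ leg and $0.62$ for the $F$ leg, so $\mathcal{T}=227.3$. The factor multiplying $\mathcal{T}$ in $B_{123}$ is $404.1\,\Delta_\zeta^3C\kappa_\psi^2\kappa_F$, and there are three equal placements.

For $FFF$ we have $\alpha_0=3.85$ and $\alpha_i=1.95$. Then $\mathcal{T}=-161.57-3\times0.74=-163.8$, and the factor multiplying it is $-75.58\,\Delta_\zeta^3C'\kappa_F^3$. Multiplying both contributions by $5/(72\pi^4\Delta_\zeta^4)$ gives \eqref{res:fNL}.

\end{document}
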